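# $f(T)$ theories from holographic dark energy over the entire expansion history

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconstruct teleparallel Lagrangians from the HDE, NADE and RDE models through the radiation, matter and dark energy eras at once, with no ansatz for the scale factor. An ordinary $f(T)$ exists for HDE if and only if $c\ge1$, for RDE if and only if $\alpha\ge1/2$, and for NADE always. For the remaining parameters, which include the observational best fits, we construct an analytic Lagrangian with one auxiliary field that passes through the minimum of the Hubble rate. Every reconstruction has exactly one free constant. To determine it, we solve the linear scalar perturbations of dust exactly, for arbitrary $f$ and at every wavelength. The solution is regular at the minimum of the Hubble rate. Any present growth rate between 0 and 1 selects exactly one reconstruction, and its gravitational coupling is positive at all times.

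*PACS: 04.50.Kd, 95.36.+x, 98.80.-k*

*Keywords: holographic dark energy; $f(T)$ theory; reconstruction; cosmological perturbations*

## 1. Introduction

Distances to Type Ia supernovae show that the expansion of the universe is speeding up [1]. Explanations fall into two broad classes.

The first adds dark energy. In holographic models its density is tied to an infrared length [2]. This length may be the future event horizon (HDE [3]), the conformal time (NADE [4]) or the Ricci curvature radius (RDE [5]). The second class changes gravity. In $f(T)$ theory [6], the torsion scalar $T$ of the teleparallel equivalent of general relativity (TEGR) is replaced by a function of $T$.

Many authors have sought an $f(T)$ that imitates a holographic model. The usual method assumes a power-law, phantom or de Sitter scale factor [7], and power laws are still assumed in recent work on related theories [8]. Huang and Huang [9] treated individual eras of the three models. They left two problems open: a reconstruction over the full evolution, and a better boundary condition.

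Some general facts are known. Dent, Dutta and Saridakis [10] reduced reconstruction to an integral over the Hubble rate $H$, with one constant that only perturbations can detect; see [11] for $f(Q)$ gravity. This presupposes that $H$ can serve as a time variable. Hohmann, Järv and Ualikhanova [12] showed that an $f(T)$ universe can cross a given value of $H$ in only one direction. On the other hand, Ó Colgáin and Sheikh-Jabbari [13] stressed that $H$ has a turning point in HDE with $c<1$, and their fit gives $c=0.621\pm0.026$. The model preferred by the data is therefore beyond the reach of the integral formula.

Here we solve both problems of [9] and include this case. We find the exact parameter ranges in which $f(T)$ exists, obtain closed forms for HDE and RDE with dust, and continue the theory through the turning point. We then integrate the dust perturbations on all scales and prove that the growth rate fixes the free constant uniquely. To our knowledge, this integration is new even for ordinary $f(T)$, where the growth is usually computed numerically or through a growth index [10, 14].

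Section 2 collects the field equations. Section 3 gives the general construction, applies it to the three models and treats the boundary condition. Section 4 summarizes the results and their scope.

## 2. Brief review of $f(T)$ theory

We set $8\pi G=1$ and use the signature $(-,+,+,+)$. We allow the Lagrangian to contain a scalar $\sigma$ without derivatives:

$$I=\frac12\int d^4x\,e\,L(T,\sigma)+I_m,\qquad F\equiv\frac{\partial L}{\partial T}.\tag{1}$$

Ordinary $f(T)$ theory is the case $L=f(T)$. Let $K_{\kappa\mu\nu}=e_{a\kappa}\nabla_\nu e^a{}_\mu$, where $\nabla$ is the Levi-Civita derivative, and let $K_\mu=g^{\kappa\nu}K_{\kappa\mu\nu}$. The torsion scalar and the superpotential are

$$T=K_\mu K^\mu-K_{\kappa\mu\nu}K^{\nu\mu\kappa},\qquad S_{\kappa\mu\nu}=K_{\kappa\mu\nu}+g_{\mu\nu}K_\kappa-g_{\kappa\nu}K_\mu .\tag{2}$$

In these conventions the field equations [15, 16] read

$$FG_{\mu\nu}-S_{\kappa\mu\nu}\partial^\kappa F+\tfrac12(FT-L)g_{\mu\nu}=\Theta_{\mu\nu},\qquad \frac{\partial L}{\partial\sigma}=0,\tag{3}$$

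where $\Theta_{\mu\nu}$ is the conserved stress tensor of matter. For the flat FRW tetrad ${\rm diag}(1,a,a,a)$ one has $T=-6H^2$, and the tetrad equations become

$$12H^2F+L=2\rho,\tag{4}$$

$$\frac{d}{dt}(HF)=-\frac12(\rho+p).\tag{5}$$

We take $\rho=\rho_{m0}a^{-3}+\rho_{r0}a^{-4}$, with $\rho_{m0}>0$ and $\rho_{r0}\ge0$.

The model to be imitated obeys $3H^2=\rho+\rho_D$, where the dark energy has state index $\omega_D$. A prime denotes $d/dx$ with $x=\ln a$. Define

$$\Omega=\frac{\rho}{3H^2}=1-\Omega_D,\qquad \beta=\frac{3(\rho+p)}{2\rho},\qquad\gamma=\frac32(1+\omega_D),\qquad\epsilon=-\frac{H'}{H}.\tag{6}$$

Note that $3/2\le\beta\le2$ and $\beta'\le0$. The conservation laws $\rho'=-2\beta\rho$ and $\rho_D'=-2\gamma\rho_D$ give

$$\epsilon=\Omega\beta+\Omega_D\gamma,\qquad \Omega'=-2\Omega\Omega_D(\beta-\gamma),\qquad \epsilon'=\Omega\beta'+\Omega_D\gamma'+\Omega'(\beta-\gamma).\tag{7}$$

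## 3. The reconstruction

By a *history* we mean an analytic function $H(x)>0$, defined for all real $x$, with $0<\Omega<1$. A *reconstruction* is a twice continuously differentiable Lagrangian that has this history as a solution, with the FRW tetrad above and with $\rho$ as the only source.

Equation (5) determines $\chi\equiv HF$ up to a constant $\lambda$:

$$\chi=\lambda+\bar\chi,\qquad \bar\chi(x)=\frac12\int_x^\infty\frac{\rho+p}{H}\,dx=\int_0^{h}\sqrt\Omega\,dh,\qquad h\equiv\sqrt{\rho/3}.\tag{8}$$

The last form follows from $(\rho+p)\,dx=-2h\,dh$, and it shows that the integral converges. Together with (4), this means that every reconstruction takes the values

$$T=-6H^2,\qquad F=\frac{\chi}{H},\qquad L=2\rho-12H\chi=(2F-\Omega)T\tag{9}$$

along the history. Differentiation gives $L'=-12H'\chi=FT'$.

Suppose first that $\epsilon$ has no zero. Then $T(x)$ has an analytic inverse, and (9) defines an analytic $f(T)$ with $f_T=F$ that satisfies (4) and (5). This is a parametric form of the integral in [10]. The constant enters as the term $-2\lambda\sqrt{-6T}$.

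Suppose instead that $\epsilon$ vanishes at some time $t_*$. For $L=f(T)$, both $\dot H$ and $\dot F=f_{TT}\dot T$ vanish there, which contradicts (5). Lowering the smoothness of $f$ does not help at a minimum of $H$, because (4) would assign the same $\rho$ to two different epochs. This is the obstruction of [12].

However, $\chi$ decreases strictly even when $H$ does not. The same variable is used to reconstruct the potential of the minimally modified gravity of De Felice, Doll and Mukohyama [17], and we adapt their idea. Define

$$L(T,\sigma)=W(\sigma)-2\sigma\sqrt{-6T},\qquad W\big(\chi(x)\big)=2\rho(x).\tag{10}$$

Since $\chi'=-(\rho+p)/2H\neq0$, the function $W$ is single-valued and analytic. Its derivatives at $\sigma=\chi$ are

$$W_\sigma=\frac{2\rho'}{\chi'}=12H,\qquad W_{\sigma\sigma}=\frac{12\epsilon}{\beta\Omega}.\tag{11}$$

As $\sqrt{-6T}=6H$, the choice $\sigma=\chi$ solves $\partial L/\partial\sigma=0$. It also reproduces (9), so (4) and (5) hold. Wherever $\epsilon\ne0$, one can eliminate $\sigma$ locally and recover an $f(T)$.

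**Result 1.** *Every history is reconstructed by (10). It is reconstructed by an ordinary $f(T)$ if and only if $\epsilon$ has no zero. In that case (9) gives all solutions on the range of $T$ covered by the history.*

The failure of $f(T)$ has a simple form. Let $\ddot H_*>0$ and $\tau=t-t_*$. Equation (5) gives $\dot F_*=-(\rho+p)_*/2H_*$. Integrating $dL=F\,dT$, we find

$$T_*-T=6H_*\ddot H_*\tau^2+O(\tau^3),\qquad L-L_*-F_*(T-T_*)=2(\rho+p)_*\ddot H_*\tau^3+O(\tau^4).\tag{12}$$

Thus $f$ has two branches that meet in a cusp of the form $\pm(T_*-T)^{3/2}$. A two-valued $f(T)$ has also been used to imitate loop quantum cosmology [18]. In (10) the cusp is only an inflection point of $W$.

### 3.1 $f(T)$ from HDE

In this model $\rho_D=3c^2/R_h^2$, with $c>0$ and $R_h=a\int_x^\infty dx/(aH)$. Put $y=\sqrt{\Omega_D}=c/(HR_h)$. Then $\gamma=R_h'/R_h=1-y/c$, and (7) becomes the usual evolution equation

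$$y'=y(1-y^2)\left(\beta-1+\frac yc\right),\qquad H^2=\frac{\rho}{3(1-y^2)}.\tag{13}$$

Since $\beta-1\ge1/2$, each present value $y_0\in(0,1)$ gives a global solution that rises from 0 to 1.

The dependence of $R_h$ on the future, regarded as an obstacle in [9], imposes no further condition. For any such solution, the length $R=c/(Hy)$ obeys

$$(R/a)'=-(y/c)(R/a)=-1/(aH).$$

The first equality forces $R/a\to0$ as $x\to\infty$. The second then gives $R=R_h$.

We have $\gamma<1<\beta$ and $\gamma'<0$, so (7) yields $\Omega'<0$ and $\epsilon'<0$. Hence $\epsilon$ falls strictly from $\beta(-\infty)>0$ to $1-1/c$.

**Result 2.** *HDE has an $f(T)$ reconstruction if and only if $c\ge1$. For $c<1$ there is exactly one turning point, of the type (12), and (10) reconstructs the whole history.*

For $\rho_{r0}=0$ the Lagrangian can be written explicitly. Equations (7) and (13) give

$$\frac{d\ln H}{dy}=-\frac{3c-cy^2-2y^3}{y(1-y^2)(c+2y)}.\tag{14}$$

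Integration by partial fractions, as for the scale factor in [3], yields

$$H=A\,y^{-3}(1-y)^{\frac{c-1}{c+2}}(1+y)^{\frac{c+1}{c-2}}(c+2y)^{\frac{12}{4-c^2}},\tag{15}$$

where $A$ is fixed by $H(y_0)=H_0$. For $c=2$ the last two factors are replaced by $(1+y)^{7/4}e^{-3/(2+2y)}$. Equations (8) and (10) become

$$\bar\chi=3c\int_y^1\frac{H(u)\,du}{u(c+2u)},\qquad W=6H^2(1-y^2).\tag{16}$$

For $c=1$, the value favored in [9], the integrand is rational:

$$\frac{H(u)}{Au(1+2u)}=\frac{(1+2u)^3}{u^4(1+u)^2}=\frac1{u^4}+\frac4{u^3}+\frac3{u^2}-\frac2u-\frac1{(1+u)^2}+\frac2{1+u}.$$

The reconstruction is then elementary. For $0<y<1$,

$$
\begin{aligned}
T&=-6H^2,\qquad H=\frac{A(1+2y)^4}{y^3(1+y)^2},\\
f&=6H^2(1-y^2)-12\lambda H-12AH\left[\frac1{y^3}+\frac6{y^2}+\frac9y-\frac3{1+y}-\frac{29}2+6\ln\frac{2y}{1+y}\right].
\end{aligned}\tag{17}
$$

At early times $f=[1-3y^2+O(y^3)]\,T$, so TEGR is recovered. The de Sitter phase is the single endpoint $y=1$, which is why that phase alone cannot determine $f$.

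### 3.2 $f(T)$ from NADE

Here $\rho_D=3n^2/\eta^2$ with $n>0$, and the conformal time obeys

$$\frac{d\eta}{da}=\frac1{a^2H}=\left[\frac{\rho_{r0}+\rho_{m0}a}{3}+\frac{n^2a^4}{\eta^2}\right]^{-1/2}.\tag{18}$$

As in [4], the model is the solution with $\eta\to0$ and $\Omega_D\to0$ as $a\to0$. It extends to all $a$, because the right side is positive and bounded by its value at $n=0$.

Now $\gamma=\eta'/\eta=1/(aH\eta)>0$, so (7) gives $\epsilon>0$ at all times.

**Result 3.** *NADE has an $f(T)$ reconstruction for every $n$, given by (8), (9) and (18).*

In Sec. 3.4 we shall also need the signs of $\Omega'$ and $\epsilon'$. Differentiating $\gamma$ gives

$$\gamma'=\gamma P,\qquad P=\epsilon-\gamma-1=\Omega(\beta-\gamma)-1.\tag{19}$$

As $a\to0$, Eq. (18) shows that $\gamma\to\gamma_i=\beta(-\infty)-1$. This limit is 1 with radiation and $1/2$ without it.

Wherever $\gamma\ge\gamma_i$ we have $\beta-\gamma\le1$, and hence $\gamma'<0$. If this happened once, $\gamma$ would keep increasing toward the past and could not tend to $\gamma_i$. Therefore $\gamma<\gamma_i<\beta$ always, and $\Omega'<0$.

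Next let $\rho_{r0}=0$. At any zero of $P$ we have $P'=\Omega'(3/2-\gamma)<0$. So if $P$ were positive at some time, it would be positive at all earlier times. This would give $\gamma>\gamma_i$, which is false. Thus $\gamma'\le0$, and (7) gives $\epsilon'<0$.

### 3.3 $f(T)$ from RDE

For $\rho_D=3\alpha(2H^2+\dot H)$ the Friedmann equation is linear in $H^2$. Its solution is [5]

$$H^2=\frac{\rho_{r0}}{3}a^{-4}+\frac{2\rho_{m0}}{3(2-\alpha)}a^{-3}+E\,a^{2/\alpha-4}.\tag{20}$$

We take $0<\alpha<2$ and $E>0$, so that dark energy dominates at late times.

The quantity $\epsilon$ is the mean of $2$, $3/2$ and $2-1/\alpha$, weighted by the three terms of (20). Its derivative is $-2$ times the corresponding variance. Thus $\epsilon'<0$, and $\epsilon$ falls to $2-1/\alpha$. Since $\Omega_D=\alpha(2-\epsilon)$, we also have $\Omega'<0$.

**Result 4.** *RDE has an $f(T)$ reconstruction if and only if $\alpha\ge1/2$. For $\alpha<1/2$ there is exactly one turning point, of the type (12), and (10) reconstructs the whole history.*

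In particular, for the value $\alpha\simeq0.36$ quoted in [9], no single $f(T)$ covers both the matter era and the phantom era.

For $\rho_{r0}=0$ there is again a closed form. Put $\mu=2/\alpha-1$, $b=3/(2\mu)$ and $u=2\Omega/(2-\alpha)$. At a later scale factor $as^{-1/\mu}$, with $0<s<1$, the density $\rho$ is multiplied by $s^{2b}$ and $H^2$ by $s^{2b}[u+(1-u)/s]$. Writing $\bar F=\bar\chi/H$, we obtain from (8) and Euler's integral

$$\bar F=b\,\Omega\int_0^1\frac{s^{b-1/2}\,ds}{\sqrt{1-u(1-s)}}=\frac{3\alpha\,\Omega}{2(1+\alpha)}\;{}_2F_1\!\left(\frac12,1;\frac3{2-\alpha};\frac{2\Omega}{2-\alpha}\right).\tag{21}$$

The Lagrangian along the history is $L=(2\bar F-\Omega)T-2\lambda\sqrt{-6T}$.

When $E\to0$ we have $u\to1$, and $\bar F$ and $\Omega$ both tend to $1-\alpha/2$. The member with $\lambda=0$ becomes $f=(1-\alpha/2)T$. This is the rescaled TEGR that was expected in [9] but was missed by the boundary conditions used there.

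### 3.4 The boundary condition

It remains to fix $\lambda$. We have shown that all three models satisfy $\Omega'<0$, and also $\epsilon'<0$ when radiation is absent. No other property of the models is used below.

#### 3.4.1 Sign of the coupling

Since $\Omega$ increases with $h$, Eq. (8) gives $\bar\chi<h\sqrt\Omega=H\Omega$. That is,

$$0<\bar F<\Omega.\tag{22}$$

Moreover, $\bar\chi$ falls from $\infty$ to $0$. Hence the coupling $F$ is positive throughout the history if and only if $\lambda\ge0$. For $\lambda<0$ it changes sign at a finite scale factor. Equation (8) also shows that $F\to\Omega(-\infty)$ in the past for every $\lambda$, so the early-time limit cannot fix the constant.

The conditions used in [9] are $F=1$ and $L=T$ at the present time. By (9), the second means $F=(1+\Omega)/2$. By (22), either condition alone gives $\lambda>0$. Together they require $\Omega=1$ today, so they are incompatible with dark energy. They can both be imposed on the second-order equation (5), but its extra integration constant is a cosmological constant that violates (4).

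The limiting member $\lambda=0$ has a simpler form. The inequality $\Omega'<0$ is equivalent to $\epsilon<\beta$, so (5) and (22) give $\bar F'=\epsilon\bar F-\beta\Omega<0$. Thus $\bar F$ itself can serve as the auxiliary field:

$$L=\sigma T-V(\sigma),\qquad V(\bar F)=6H^2\bar F-2\rho.\tag{23}$$

Indeed $V=\bar FT-L$ and $dL=\bar F\,dT$ imply $V_\sigma=T$. This is the familiar scalar representation of $f(T)$ [19], and here it remains analytic when $f$ does not.

#### 3.4.2 Exact dust perturbations

From now on $\rho_{r0}=0$. We perturb the tetrad in Newtonian gauge, following Golovnev and Koivisto [15]:

$$e^0=(1+\Phi)dt+a\,\partial_i\zeta\,dx^i,\qquad e^i=\partial_i\zeta\,dt+a(1-\psi)dx^i.\tag{24}$$

The dust has density contrast $\delta_m$ and velocity $u_i=-\partial_iv$. For a Fourier mode with $k\neq0$, put $q=k^2/a^2$.

The equations of [15] contain $f_{TT}$, which diverges at the turning point, so we express them through $F$. To first order, $X_{\mu\nu}=-S_{\kappa\mu\nu}\partial^\kappa F$ and $\delta T$ are given by

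$$
\begin{gathered}
X_{00}=0,\qquad X_{0i}=-2H\partial_i\delta F,\qquad X_{i0}=2\dot F\partial_i\psi,\\
X_{ij}=-a\dot F\partial_i\partial_j\zeta+(\text{terms}\propto\delta_{ij}),\qquad \delta T=12H(\dot\psi+H\Phi)-4aHq\zeta .
\end{gathered}\tag{25}
$$

The antisymmetric, $i0$ and trace-free $ij$ parts of (3) are therefore

$$H\delta F=-\dot F\psi,\tag{26}$$

$$F(\dot\psi+H\Phi)+\dot F\psi=\tfrac12\rho v,\tag{27}$$

$$F(\psi-\Phi)=a\dot F\zeta.\tag{28}$$

Since $\delta(FT-L)=T\delta F$, the $00$ part is $-2F[q\psi+3H(\dot\psi+H\Phi)]+6H^2\delta F=\rho\delta_m$. With (26) and (27) it becomes

$$-2qF\psi=\rho(\delta_m+3Hv).\tag{29}$$

Conservation of dust gives

$$\dot v=\Phi,\qquad\dot\delta_m=3\dot\psi-qv.\tag{30}$$

Finally, in $f(T)$ theory and in (10), the pair $(T,F)$ is confined to the curve (9). This means that $\delta T=\dot T\xi$ and $\delta F=\dot F\xi$ for some $\xi$. In (10), $\xi=\delta\sigma/\dot\chi$.

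To solve this system, introduce

$$\mathcal R=\psi+Hv,\qquad D=\delta_m-3\psi,\qquad Y=\dot\psi+H\Phi-\frac{\dot H}{H}\psi .$$

Because $\dot\chi=-\rho/2$, Eq. (27) is equivalent to $Y=-(\dot\chi/\chi)\mathcal R$. The first equation in (30) then gives

$$\dot{\mathcal R}=Y+\frac{\dot H}{H}\mathcal R=-\frac{\dot F}{F}\mathcal R .$$

Next, (29) reads $\psi=-\rho(D+3\mathcal R)/(2qF)$. The second equation in (30) becomes

$$\dot D=-\frac qH(\mathcal R-\psi)=\frac{\dot\chi}{\chi}D-\frac{F\mathcal R}{\chi}\left(q+\frac{3\rho}{2F}\right).$$

Both equations integrate at once:

$$\mathcal R=\frac{C_1}{F},\qquad D=\chi\left[C_2-C_1\int^t\left(\frac{k^2}{a^2}+\frac{3\rho}{2F}\right)\frac{dt}{\chi^2}\right].\tag{31}$$

Conversely, every pair $C_1,C_2$ gives a solution. Define $\psi$ by (29), and set

$$v=\frac{\mathcal R-\psi}{H},\qquad\Phi=\dot v,\qquad\xi=-\frac\psi H,\qquad\zeta=\frac{3Y}{aq}.$$

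Reversing the steps above gives (27) and (30). Equation (26) holds by the choice of $\xi$, and (25) gives $\delta T=12\dot H\psi=\dot T\xi$. Differentiating (29), with $q/\rho\propto a$, and using (27) and (30), we find

$$3\dot{\mathcal R}=-\frac{2q\chi}{\rho}(\psi-\Phi),$$

which is (28). The only possible residual in (3) is now a spatial trace. The diffeomorphism identity makes its gradient vanish, so it is zero for $k\neq0$.

**Result 5.** *In every $f(T)$ theory, and in (10), Eq. (31) is the general linear scalar perturbation of an expanding flat dust universe on any interval where $F\ne0$. For $\lambda\ge0$ it is analytic at every finite, nonzero scale factor, including the turning point. For $\lambda<0$ and $C_1\ne0$, the comoving curvature perturbation $\mathcal R$ diverges at a finite scale factor.*

There are two constants per mode, as in general relativity. Thus $\sigma$ adds no scalar mode at linear order.

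For the comoving contrast $\Delta=D+3\mathcal R$, Eq. (31) implies

$$\ddot\Delta+2H\dot\Delta-\frac{\rho}{2F}\Delta=-\frac{3C_1}{a^2\chi}\frac{d}{dt}\left(\frac{a^2H\dot F}{F}\right).\tag{32}$$

As $k\to\infty$ at fixed $k^2C_1$, the right side vanishes. We then recover the usual growth equation, with $G_{\rm eff}=G/F$ [14]. It is remarked in [15] that the usual equation is exact on all scales. Equation (32) shows that this requires $a^2H\dot F/F$ to be constant.

#### 3.4.3 The growth rate

Inside the horizon, the mode of (31) that vanishes as $a\to0$ is

$$\delta_+\propto\chi\int_0^t\frac{dt}{a^2\chi^2}\propto a-\chi(a)J,\qquad J=\int_0^a\frac{d\tilde a}{\chi(\tilde a)}.\tag{33}$$

The second form follows from $dt/(a^2\chi^2)=(2/\rho_{m0})\,a\,d(1/\chi)$ and an integration by parts. For $F=1$ the first form is Heath's integral [20].

Fix an epoch $a$, and consider all $\lambda$ for which $\chi(a)>0$. The growth rate $g=d\ln\delta_+/d\ln a$ satisfies

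$$\frac1g=\frac{M-\chi}{|\chi'|},\qquad M=\frac aJ.\tag{34}$$

Here $|\chi'|=\rho/2H$ does not depend on $\lambda$. By the Cauchy–Schwarz inequality,

$$\frac{\partial(M-\chi)}{\partial\lambda}=\frac{a\int_0^a\chi^{-2}d\tilde a}{\left(\int_0^a\chi^{-1}d\tilde a\right)^2}-1>0 .$$

The inequality is strict because $\chi$ is not constant. Thus $g$ is a continuous, strictly decreasing function of $\lambda$.

To find its limit at large $\lambda$, put $w=\chi(\tilde a)-\chi(a)$, which is independent of $\lambda$. Since $J\le a/\chi(a)$,

$$M-\chi\ge\frac1a\int_0^a\frac{w\,d\tilde a}{1+w/\chi(a)} .$$

By (8), $w\ge\sqrt{\Omega(a)}\,[h(\tilde a)-h(a)]$, and $h\propto\tilde a^{-3/2}$ is not integrable at zero. Monotone convergence gives $M-\chi\to\infty$. Hence $g\to0$ as $\lambda\to\infty$.

For $\lambda=0$, put $\nu=|\bar\chi'|/\bar\chi$. The logarithmic derivative of $\rho/H$ is $\epsilon-3$, so

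$$\frac1{\nu(x)}=\int_0^\infty dr\,\exp\int_x^{x+r}\big(\epsilon(\tilde x)-3\big)\,d\tilde x .$$

As $\epsilon$ decreases, $\nu$ increases with $x$. It follows that $\bar\chi(\tilde a)\le\bar\chi(a)(a/\tilde a)^{\nu(x)}$ for $\tilde a<a$. Therefore $M\le(1+\nu)\bar\chi$, and (34) gives $g\ge1$.

**Result 6.** *Consider HDE, NADE or RDE with dust, and any number $g_0\in(0,1]$. Among the reconstructions with $F>0$ up to the present time, exactly one value of $\lambda$ gives the present growth rate $g_0$. This value is nonnegative. Consequently $F$ stays positive, and the perturbations (31) stay regular, at all later times.*

The condition $g(t_0)=g_0$ is an improved boundary condition of the kind sought in [9]. Fitting the square-root term to growth data is an established practice in $f(Q)$ gravity [21]. Result 6 proves that the present growth rate alone determines this term, and that the selected theory never reaches a zero of $F$.

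## 4. Summary and discussion

We have reconstructed the three holographic models over their entire histories.

| Model | Ordinary $f(T)$ exists | Extension (10) is needed | Explicit form without radiation |
|---|---|---|---|
| HDE | $c\ge1$ | $0<c<1$ | (15)–(16); elementary for $c=1$, Eq. (17) |
| NADE | all $n>0$ | never | quadrature over the solution of (18) |
| RDE | $1/2\le\alpha<2$ | $0<\alpha<1/2$ | hypergeometric, Eq. (21) |

The existence statements hold with or without radiation. Each model gives a one-parameter family, whose coupling is always positive exactly when $\lambda\ge0$. For dust, the scalar perturbations are given by (31), and the present growth rate fixes $\lambda$. Results 1 and 5 do not depend on holography. Result 6 applies to any history with $\Omega'<0$ and $\epsilon'\le0$.

These results have several limits. We assumed minimally coupled matter and the standard flat FRW tetrad. As in any reconstruction, the Lagrangian reproduces one chosen history and is determined only on the range that this history covers. We found no closed form for NADE, or for HDE with radiation; there one must solve a first-order equation and evaluate (8). The perturbation results neglect radiation. Finally, regularity at linear order does not settle the strong-coupling problem of $f(T)$ gravity [22], which (10) inherits wherever it is equivalent to an $f(T)$ theory.
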